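\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\comps}{\mathbb{C}}
\newcommand{\riem}{\widehat{\mathbb{C}}}
\newcommand{\disk}{\mathbb{D}^2}
\newcommand{\half}{\mathbb{R}_{+}^2}
\newcommand{\sphere}{{\mathbb{S}^2}}
\newcommand{\Hdim}{\mathcal{H}}
\newcommand{\energy}{\mathcal{E}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A short construction of quasisymmetric parameterizations\\ of metric planes and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wildrick, building on a theorem of Bonk and Kleiner, showed that an Ahlfors $2$-regular, linearly locally connected metric plane or sphere is quasisymmetrically equivalent to one of five standard spaces. We derive this result, together with the Bonk--Kleiner theorem and all quantitative bounds, directly from the uniformization theorem for simply connected Riemann surfaces. One construction handles all five cases.
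\end{abstract}

\section{Introduction}

The quasisymmetric uniformization problem asks for intrinsic conditions under which a metric space can be mapped onto a standard space with controlled distortion of relative distances. For circles it was solved by Tukia and V\"ais\"al\"a \cite{TV}. In dimension two, the basic result comes from \cite{BK}.

\begin{theorem}[Bonk, Kleiner]\label{BK}
Every Ahlfors $2$-regular, linearly locally connected metric sphere is quasisymmetrically equivalent to the standard sphere.
\end{theorem}

Wildrick \cite{W} extended this to metric planes. His list of model spaces consists of the unit sphere $\sphere$, the once-punctured sphere $\sphere^*$, the open unit disk $\disk$, the plane $\reals^2$, and the open half-plane $\half$, all with Euclidean distances. Write $\ovl{X}$ for the completion of a metric space $X$, and put $\partial X=\ovl{X}-X$.

\begin{theorem}[Wildrick]\label{main}
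Suppose that the metric space $X$ is homeomorphic to the plane or the sphere, Ahlfors $2$-regular, and linearly locally connected. Then there is an $\eta$-quasisymmetric homeomorphism of $X$ onto
\begin{itemize}
\item[(i)] $\sphere$, when $X$ is bounded and complete;
\item[(ii)] $\sphere^*$, when $X$ is bounded and $\card(\partial X)=1$;
\item[(iii)] $\disk$, when $X$ is bounded and $\card(\partial X)\geq 2$;
\item[(iv)] $\reals^2$, when $X$ is unbounded and complete;
\item[(v)] $\half$, when $X$ is unbounded and incomplete.
\end{itemize}
The function $\eta$ depends only on the constants of regularity and linear local connectedness and, in case (iii) alone, on $\diam X/\diam\partial X$.

In the other direction, a metric space admitting an $\eta$-quasisymmetric homeomorphism onto one of the five models is linearly locally connected, with a constant depending only on $\eta$.
\end{theorem}

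We give a short proof of Theorem \ref{main}. Theorem \ref{BK} is case (i), and we prove it along with the others. The only deep result used is the classical uniformization theorem.

The earlier proofs known to us all start from a uniformization theorem for non-smooth surfaces. Wildrick reduces to Theorem \ref{BK}. He shows that $\partial X$ is a circle, doubles $X$ along it, applies Gehring's characterization of quasidisks, and treats unbounded spaces by deforming the metric. Merenkov and Wildrick \cite{MW} also reduce to Theorem \ref{BK}, by filling in boundary components. Rajala and Rasimus \cite{RR} obtain a generalization of the bounded cases from the quasiconformal uniformization theorems of Rajala \cite{Raj} and Ikonen \cite{Iko}. Theorem \ref{BK} itself has been proved by circle packing a carefully built triangulation \cite{BK} (see also \cite{Hai}), by harmonic functions on metric surfaces \cite{Raj}, by solving Plateau's problem in metric spaces \cite{LW,MeW}, and by polyhedral approximation of surfaces of finite area \cite{NR1,NR2}. The survey \cite{Nta} describes these approaches.

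Our argument runs as follows. Fix a scale $\ep$ and take \emph{any} triangulation of $X$ with mesh less than $\ep$; the number of triangles is not controlled. Group the vertices into connected clusters, each lying near one point of an $\ep$-net. Since $K_{3,3}$ is not planar, three given clusters share at most two triangles. Hence a ball of radius $r$ contains at most $C(r/\ep)^2$ triangles that touch three clusters. We declare these triangles to be equilateral and make the edges inside clusters very short. This turns $X$ into a Riemann surface on which the remaining triangles contribute almost nothing to the energy of a function that is constant on clusters. In particular, logarithmic cut-off functions have small energy. A length--area estimate then controls the uniformizing map at scales larger than $\ep$. As $\ep\to0$, a subsequence of the normalized maps converges to the desired quasisymmetry. Every approximating map has a round image, and so does the limit. For this reason the topology of $\partial X$ never has to be examined.

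Several of these ideas are borrowed. The plan of uniformizing at a fixed scale, normalizing at three points and passing to a limit is that of Bonk and Kleiner \cite{BK}. The closest earlier work is by Ntalampekos and Romney \cite{NR1,NR2}, who apply classical uniformization to polyhedral surfaces and need only a one-sided modulus inequality. The passage from logarithmic capacity bounds to distortion bounds follows Heinonen and Koskela \cite{HK}. Lemma \ref{chain} adapts the standard proof that weak quasisymmetry implies quasisymmetry; see \cite{TV} and \cite[Theorem 10.19]{Hei}. Contracting connected sets of vertices in a planar graph is a familiar device in coarse graph theory; see for instance \cite{Dav}. What appears to be new is the conformal structure of Section \ref{structure}, which removes the need for a well-shaped triangulation or a metric approximation of $X$.

\section{Notation, Definitions, and Preliminary Results}

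Open and closed balls in a metric space $(X,d)$ are denoted by $B(a,r)$ and $\ovl{B}(a,r)$. A set is \emph{$\ep$-separated} if its distinct points are at distance at least $\ep$.

Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f\colon X\to Y$ is \emph{$\eta$-quasisymmetric} if
\begin{equation}\label{qs}
d_Y(f(a),f(c))\leq \eta\left(\frac{d(a,c)}{d(a,b)}\right)d_Y(f(a),f(b))
\end{equation}
for all distinct $a,b,c\in X$. We use three elementary facts \cite[Ch.~10]{Hei}. The inverse of an $\eta$-quasisymmetric homeomorphism is $\eta'$-quasisymmetric, with $\eta'(t)=1/\eta^{-1}(1/t)$. Under composition of maps, the distortion functions compose. An $\eta$-quasisymmetric homeomorphism extends to an $\eta$-quasisymmetric homeomorphism of the completions.

For $\lambda\geq1$, the space $X$ is \emph{$\lambda$-linearly locally connected} ($\lambda$-$LLC$) if, for all $a\in X$ and $r>0$, any two points of $B(a,r)$ lie on a continuum in $B(a,\lambda r)$, and any two points of $X-B(a,r)$ lie on a continuum in $X-B(a,r/\lambda)$. The last assertion of Theorem \ref{main} is well known \cite{Vai}, and we dispose of it first.

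\begin{prop}\label{converse}
If $Y$ is one of the five models and $g\colon Y\to X$ is an $\eta'$-quasisymmetric homeomorphism, then $X$ is $\lambda$-$LLC$ with $\lambda=1+\eta'(1)$.
\end{prop}

\begin{proof}
In each model, the sets $\{z\in Y:|z-y|\leq\rho\}$ and $\{z\in Y:|z-y|\geq\rho\}$ are path-connected for all $y\in Y$ and $\rho>0$. Let $a=g(y)$, and let $z_1,z_2\in Y$ be distinct with $|z_1-y|\leq|z_2-y|$. Join $z_1$ to $z_2$ by a path on which $|z-y|\leq|z_2-y|$. Along it, $d(a,g(z))\leq\lambda\, d(a,g(z_2))$, which gives the first condition. If $z_1\neq y$, we may instead use a path on which $|z-y|\geq|z_1-y|$. Along it, $d(a,g(z_1))\leq\lambda\, d(a,g(z))$, which gives the second.
\end{proof}

The space $X$ is \emph{Ahlfors $2$-regular} with constant $K$ if its Hausdorff $2$-measure satisfies $r^2/K\leq\Hdim^2(\ovl{B}(a,r))\leq Kr^2$ for all $a\in X$ and all finite $r$ with $0<r\leq\diam X$. The upper bound then holds for every $r>0$.

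From now on, $X$ is homeomorphic to the plane or the sphere, $\lambda$-$LLC$, and Ahlfors $2$-regular with constant $K$. We call $(\lambda,K)$ the \emph{data}, and write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on the data. Regularity enters only through the next lemma.

\begin{lemma}\label{count}
If $0<\ep\leq r$, then an $\ep$-separated subset of $B(x,r)$ has at most $36K^2(r/\ep)^2$ points. In particular, bounded subsets of $X$ are totally bounded.
\end{lemma}

\begin{proof}
We may assume that the set has at least two points, so that $\ep\leq\diam X$. The closed balls of radius $\ep/3$ about its points are disjoint, have measure at least $\ep^2/(9K)$, and lie in $\ovl{B}(x,2r)$.
\end{proof}

We identify $\sphere$ with the Riemann sphere $\riem$ under the chordal metric
$$\sigma(z,w)=\frac{2|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}.$$
A \emph{round domain} is a domain $\Omega\subseteq\riem$ whose complement is empty, a point, or a closed spherical disk. The uniformization theorem states that every simply connected Riemann surface is conformally equivalent to $\riem$, $\comps$ or $\disk$, and hence to a round domain \cite[Theorem 15.12]{Mar}.

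A \emph{test function} on $\Omega$ is a continuous real function that is locally Lipschitz off a countable, relatively closed set. Its energy $\energy(u)=\int_\Omega|\nabla u|^2$ is a conformal invariant. Define
$$\theta(t)=\left(\frac{1+e^{4\pi t}}{2}-e^{-4\pi t}\right)^{1/2},\qquad t\geq0.$$
This function is continuous and increasing, and $\theta(0)=0$.

\begin{lemma}\label{length-area}
Let $u$ be a test function of finite energy on a round domain $\Omega$. Suppose that $u=0$ on a connected set $E$ and $u=1$ on a connected set $F$. Then for all $a,c\in E$ and $b,p\in F$,
$$\sigma(a,c)\,\sigma(b,p)\leq\theta(\energy(u))\,\sigma(a,b)\,\sigma(c,p).$$
\end{lemma}

\begin{proof}
We may assume that $b\neq p$ and, by M\"obius invariance, that $a=1$, $b=-1$, $p=\infty$. The claim becomes $|c-1|\leq2\theta(\energy(u))$. Put $\kappa=e^{2\pi\energy(u)}$.

Suppose that each circle $S_r=\{|z-z_0|=r\}$ with $r_1<r<r_2$ meets both $E$ and $F$. As $\Omega$ is round, $S_r\cap\Omega$ is connected, and so contains an arc from $E$ to $F$. For almost every such $r$, the Cauchy--Schwarz inequality gives
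$$1\leq2\pi r\int_{S_r\cap\Omega}|\nabla u|^2\,ds.$$
Dividing by $2\pi r$ and integrating, we obtain $r_2/r_1\leq\kappa$.

By connectedness, both $E$ and $F$ meet the circles about $0$ with $1<r<|c|$, as well as the circles about $-1$ with $|c+1|<r<2$. Hence $|c|\leq\kappa$ and $|c+1|\geq2/\kappa$. The parallelogram law now yields
\[
|c-1|^2=2|c|^2+2-|c+1|^2\leq2\kappa^2+2-4\kappa^{-2}=4\,\theta(\energy(u))^2.\qedhere
\]
\end{proof}

\section{A Conformal Structure at a Fixed Scale}\label{structure}

Fix $\ep>0$ and a locally finite simplicial triangulation of $X$ whose triangles have $d$-diameter less than $\ep$. Its existence is just a matter of uniform continuity. If $X$ is a sphere, use repeated barycentric subdivision. If $X$ is a plane, identify it topologically with $\reals^2$ and cut each unit lattice square into finitely many squares of $d$-diameter less than $\ep$. Then join the center of each small square to all corners of small squares that lie on its boundary.

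Let $V$ be the vertex set. We call a subset of $V$ \emph{connected} if it spans a connected subgraph of the $1$-skeleton. The clusters mentioned in the introduction are the fibers of the following labeling.

\begin{lemma}\label{labels}
There are an $\ep$-separated set $P\subseteq V$, a map $\ell\colon V\to P$, and a constant $L\geq1$ depending only on the data, such that
\begin{itemize}
\item[(i)] each fiber $\ell^{-1}(p)$ is connected;
\item[(ii)] $d(y,\ell(v))\leq L\ep$ whenever $v$ is a vertex of a triangle containing the point $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a maximal $\ep$-separated subset of $V$. For $p\in P$, let $W_p$ be the set of vertices of all triangles that meet the component of $p$ in $B(p,\lambda\ep)$. This component is connected and intersecting triangles share a vertex, so $W_p$ is connected. The $LLC$ condition shows that
$$V\cap B(p,\ep)\subseteq W_p\subseteq B(p,2\lambda\ep).$$
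By maximality of $P$, the sets $W_p$ cover $V$. If $W_p$ meets $W_q$, then $d(p,q)<4\lambda\ep$. So by Lemma \ref{count}, each $W_p$ meets fewer than $M$ of the others, where the integer $M$ depends only on the data. A greedy coloring therefore splits $P$ into classes $P_1,\dots,P_M$ such that the sets $W_p$ within each class are pairwise disjoint.

Begin with $\ell(p)=p$ for $p\in P$, and extend $\ell$ in $M$ stages. At stage $k$, do the following for each $p\in P_k$. Let $S$ be the set of vertices of $W_p$ that are already labeled; it contains $p$. Treat the other vertices of $W_p$ in order of their graph distance to $S$ within $W_p$, and give each one the label of a neighbor in $W_p$ that is one step closer to $S$. Disjointness ensures that different points of $P_k$ do not interfere.

After stage $M$ every vertex is labeled, and each step keeps the fibers connected. A vertex labeled at stage $k$ shares its label with a vertex that was labeled before stage $k$ and lies within distance $4\lambda\ep$ of it. By induction, $d(v,\ell(v))\leq4\lambda M\ep$ for all $v\in V$. Thus (ii) holds with $L=4\lambda M+1$.
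\end{proof}

The \emph{labels} of a triangle are the values of $\ell$ at its vertices. By (ii), they are within $2L\ep$ of each other. A triangle has \emph{type} $1$, $2$ or $3$ according to its number of distinct labels.

\begin{lemma}\label{three}
If $x\in X$ and $r\geq\ep$, then the number of triangles of type $3$ having a label in $B(x,r)$ is $\lesssim(r/\ep)^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{count}, there are $\lesssim(r/\ep)^2$ choices for a label in $B(x,r)$, and then $\lesssim1$ choices for the other two labels. It remains to see that at most two triangles carry three given distinct labels. Suppose that three triangles do. Put a new vertex inside each of them and join it to the three corners. In each of the three fibers, choose a finite tree containing the corners that belong to that fiber. The resulting finite graph is embedded in $X$, so it is planar. Contracting the three trees produces $K_{3,3}$, which is impossible.
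\end{proof}

We now make $X$ into a Riemann surface. Enumerate the vertices as $v_1,v_2,\dots$, and put $\tau(v_k)=2^{-k}/n_k$, where $n_k$ is the number of triangles containing $v_k$. Assign to each edge $vw$ the length
$$\begin{cases}1&\text{if }\ell(v)\neq\ell(w),\\ \max\{\tau(v),\tau(w)\}&\text{if }\ell(v)=\ell(w).\end{cases}$$
In every triangle the two longest sides have equal length, so the three lengths are those of a non-degenerate Euclidean triangle. Identify each triangle affinely with this Euclidean triangle. The result is a polyhedral surface with the same topology as $X$. After orienting it, we give it the usual complex structure: the charts are local isometries into $\comps$ away from $V$, and have the form $z\mapsto z^{2\pi/\alpha}$ at a vertex of total angle $\alpha$. The uniformization theorem provides a conformal homeomorphism
$$f_\ep\colon X\to\Omega_\ep$$
onto a round domain. Balls in $X$ will continue to refer to the metric $d$.

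A triangle $T$ of type $2$ or $3$ has sides $1,1,\beta(T)$, where $\beta(T)\leq1$, with equality in type $3$. The sum of $\beta(T)$ over all triangles of type $2$ is at most $\sum_kn_k\tau(v_k)\leq1$. Put $\beta(T)=0$ in type $1$. Then Lemma \ref{three} gives
\begin{equation}\label{weight}
\sum_{T\text{ has a label in }B(x,r)}\beta(T)\lesssim(r/\ep)^2\qquad\text{for all }x\in X,\ r\geq\ep.
\end{equation}

Let $u\colon X\to\reals$ be affine on each triangle, with $u(v)$ depending only on $\ell(v)$ for $v\in V$. Then $u\circ f_\ep^{-1}$ is a test function, with exceptional set $f_\ep(V)$. Writing $\osc_Tu=\max_Tu-\min_Tu$, we claim that
\begin{equation}\label{energy}
\energy(u\circ f_\ep^{-1})=\sum_T\int_T|\nabla u|^2\leq\sum_T\beta(T)\,(\osc_Tu)^2.
\end{equation}
The equality is conformal invariance. In type $1$, the function $u$ is constant on $T$. Otherwise, let $h\geq\sqrt3/2$ be the height of $T$ over the side of length $\beta(T)$, so that $T$ has area $\beta(T)h/2$. In type $2$, the function $u$ is constant on that side, and $|\nabla u|=(\osc_Tu)/h$. In type $3$, the triangle has width at least $h$ in every direction, and $|\nabla u|\leq(\osc_Tu)/h$. In both cases the integral over $T$ is at most $\beta(T)(\osc_Tu)^2/(2h)$, and \eqref{energy} follows.

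\begin{lemma}\label{cutoff}
Let $x\in X$ and $\rho\geq L\ep$, and let $m\geq1$ be an integer. There is a function $u$ on $X$, equal to $0$ on $B(x,\rho)$ and to $1$ off $B(x,2^{m+2}\rho)$, such that $u\circ f_\ep^{-1}$ is a test function of energy at most $C_0/m$. The constant $C_0$ depends only on the data.
\end{lemma}

\begin{proof}
Define $\varphi\colon[0,\infty)\to[0,1]$ by
$$\varphi(t)=\frac1m\log_2\frac{t}{2\rho}\qquad\text{for }2\rho\leq t\leq2^{m+1}\rho,$$
with $\varphi=0$ to the left of this interval and $\varphi=1$ to the right. Put $u(v)=\varphi(d(x,\ell(v)))$ for $v\in V$, and extend $u$ affinely to the triangles. By Lemma \ref{labels}(ii), $u$ takes the values $0$ and $1$ where required.

Given a triangle $T$, let $j\geq1$ be the least integer such that $T$ has a label in $B(x,2^j\rho)$. If $j>m+1$, then $u=1$ on $T$. Otherwise, the distances from $x$ to the labels of $T$ lie in an interval of length at most $2L\ep$ on which $\varphi$ has Lipschitz constant at most $3/(m2^j\rho)$. Thus $\osc_Tu\lesssim\ep/(m2^j\rho)$. Grouping the triangles by the value of $j$, we find from \eqref{weight} and \eqref{energy} that
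\[
\energy(u\circ f_\ep^{-1})\lesssim\sum_{j=1}^{m+1}\left(\frac{2^j\rho}{\ep}\right)^2\left(\frac{\ep}{m2^j\rho}\right)^2\leq\frac2m.\qedhere
\]
\end{proof}

The next proposition is all that we need from this section.

\begin{prop}\label{scale}
There are $s_0>0$ and a non-decreasing function $\psi\colon(0,s_0]\to(0,1/4]$ with $\lim_{s\to0}\psi(s)=0$, both depending only on the data, with the following property. For each $\delta>0$ there is a homeomorphism $g$ of $X$ onto a round domain such that
\begin{equation}\label{cross}
\sigma(g(a),g(c))\,\sigma(g(b),g(p))\leq\psi(s)\,\sigma(g(a),g(b))\,\sigma(g(c),g(p))
\end{equation}
whenever $0<s\leq s_0$, $sR\geq\delta$, $d(a,c)<sR$, and $d(a,b),d(a,p)\geq R$.
\end{prop}

\begin{proof}
Let $g=f_\ep$ with $\ep=\delta/L$. Let $m(s)$ be the largest integer $m$ with $2^{m+2}\lambda^2s\leq1$. Put $\psi(s)=\theta(C_0/m(s))$, where $s_0$ is so small that $m(s_0)\geq1$ and $\psi(s_0)\leq1/4$.

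The $LLC$ condition provides connected sets $E\subseteq B(a,\lambda sR)$ and $F\subseteq X-B(a,R/\lambda)$ with $a,c\in E$ and $b,p\in F$. Apply Lemma \ref{cutoff} with $x=a$, $\rho=\lambda sR$ and $m=m(s)$. Since $2^{m+2}\rho\leq R/\lambda$, the resulting function is $0$ on $E$ and $1$ on $F$. Lemma \ref{length-area}, applied to $g(E)$ and $g(F)$, gives \eqref{cross}.
\end{proof}

\section{The Limit Map}

We first choose a target space $(Z,d_Z)$ and points at which to normalize.
\begin{itemize}
\item If $X$ is bounded, let $Z=\riem$ with the chordal metric, and put $D=\diam X$. Choose $x_0,x_1$ with $d(x_0,x_1)>D/2$. Since $X$ is connected, some point $x_2$ is equidistant from them. The three points have mutual distances at least $D/4$. Put $p_n=x_2$ for all $n$.
\item If $X$ is unbounded, let $Z=\comps$ with the Euclidean metric. Choose any $x_0\neq x_1$, and points $p_n\neq x_1$ with $d(x_0,p_n)\geq3n$.
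\end{itemize}
Let $g_n$ be the map of Proposition \ref{scale} for $\delta=1/n$. Its properties are unaffected by composition with a M\"obius transformation, so we may assume that
$$g_n(x_0)=0,\qquad g_n(x_1)=1,\qquad g_n(p_n)=\infty.$$
In both cases $g_n$ maps $B(x_0,n)$ into $Z$. Set $s_1=s_0/8$ and $\psi_1(s)=4\psi(8s)$, so that $\psi_1\leq1$ on $(0,s_1]$.

\begin{lemma}\label{weak}
Let $a,b,c\in B(x_0,n)$, $0<s\leq s_1$, and $sR\geq1/n$. If $d(a,c)<sR$ and $d(a,b)\geq R$, then
$$d_Z(g_n(a),g_n(c))\leq\psi_1(s)\,d_Z(g_n(a),g_n(b)).$$
\end{lemma}

\begin{proof}
We apply \eqref{cross} with $8s$ and $R/8$ in place of $s$ and $R$. If $X$ is unbounded, take $p=p_n$, which is allowed because $d(a,p_n)>2n>R$. As $g_n(p)=\infty$, inequality \eqref{cross} reads $|g_n(a)-g_n(c)|\leq\psi(8s)|g_n(a)-g_n(b)|$.

If $X$ is bounded, at most one of $x_0,x_1,x_2$ lies in $B(a,D/8)$, and at most one of $0,1,\infty$ is within chordal distance $1/2$ of $g_n(b)$. So some $p\in\{x_0,x_1,x_2\}$ satisfies $d(a,p)\geq D/8\geq R/8$ and $\sigma(g_n(b),g_n(p))\geq1/2$. Since $\sigma\leq2$, the claim follows from \eqref{cross}.
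\end{proof}

\begin{lemma}\label{chain}
There is a homeomorphism $\eta$ of $[0,\infty)$, depending only on the data, such that for any fixed distinct $a,b,c\in X$, the map $g_n$ satisfies \eqref{qs} for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Put $r=d(a,b)$ and $t=d(a,c)/r$. If $t\leq s_1/2$, then Lemma \ref{weak} with $R=r$ gives \eqref{qs} for large $n$, with the factor $\psi_1(2t)$.

For larger $t$, put $h=s_1r/2$. The points $a$ and $c$ lie on a continuum in $B(a,\lambda(t+1)r)$. Hence there is a chain $a=y_0,\dots,y_N=c$ in this ball with $d(y_i,y_{i+1})<h$ for each $i$. Take $N$ minimal. Then $y_0,y_2,y_4,\dots$ are $h$-separated, so Lemma \ref{count} gives $N\leq C_1(t+1)^2$, with $C_1$ depending only on the data. Let
$$A_i=d_Z(g_n(y_i),g_n(a))+d_Z(g_n(a),g_n(b)).$$
For each $i$, some $z\in\{a,b\}$ has $d(y_i,z)\geq r/2$. For large $n$, Lemma \ref{weak} with $s=s_1$ and $R=r/2$ shows that
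$$d_Z(g_n(y_i),g_n(y_{i+1}))\leq d_Z(g_n(y_i),g_n(z))\leq A_i.$$
Thus $A_{i+1}\leq2A_i$, and so
$$d_Z(g_n(a),g_n(c))\leq A_N\leq2^NA_0=2^Nd_Z(g_n(a),g_n(b)).$$
Since $\psi_1$ is non-decreasing and tends to $0$ at $0$, we may choose a homeomorphism $\eta$ with $\eta(t)\geq\psi_1(2t)$ for $0<t\leq s_1/2$ and $\eta(t)\geq2^{C_1(t+1)^2}$ for $t>s_1/2$.
\end{proof}

\begin{prop}\label{limit}
A subsequence of $(g_n)$ converges, uniformly on bounded sets, to an $\eta$-quasisymmetric embedding $f\colon X\to Z$. It maps unbounded sets to unbounded sets.
\end{prop}

\begin{proof}
Lemma \ref{chain} with $a=x_0$ and $b=x_1$ shows that $\limsup_nd_Z(0,g_n(c))$ is bounded as $c$ ranges over any bounded set. Pass to a subsequence that converges at each point of a countable dense set $Q\subseteq X$.

Let $A\subseteq X$ be bounded, let $R=d(x_0,x_1)/2$, and let $0<s\leq s_1$. Cover $A$ by finitely many balls $B(q,sR)$, $q\in Q$, each meeting $A$. For each center $q$, one of $x_0,x_1$ can serve as $b$ in Lemma \ref{weak}. Hence, for large $n$,
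$$d_Z(g_n(q),g_n(c))\leq C_A\,\psi_1(s)\qquad\text{for all }c\in B(q,sR),$$
where $C_A$ does not depend on $s$. Since $s$ is arbitrary, the subsequence is uniformly Cauchy on $A$. Its limit $f$ is continuous and satisfies \eqref{qs} by Lemma \ref{chain}.

As $f(x_0)\neq f(x_1)$, for each $a\in X$ we may fix $c$ with $f(c)\neq f(a)$. For $b\neq a,c$ we then have
$$d_Z(f(a),f(b))\geq\frac{d_Z(f(a),f(c))}{\eta\big(d(a,c)/d(a,b)\big)}.$$
This shows that $f$ is injective, has a continuous inverse, and maps unbounded sets to unbounded sets.
\end{proof}

\begin{prop}\label{image}
There is a round domain $\Omega$ such that $f(X)=Z\cap\Omega$.
\end{prop}

\begin{proof}
Put $\Sigma_n=\riem-g_n(X)$. If $X$ is a sphere, these sets are empty, and we let $\Sigma=\emptyset$. Otherwise they are closed spherical disks or points. Pass to a further subsequence along which their centers and radii converge. Then $\Sigma_n$ converges in the Hausdorff sense to a set $\Sigma$, which is a point, a closed spherical disk, or all of $\riem$. Note that $g_n\to f$ uniformly on bounded sets with respect to $\sigma$ as well.

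We first show that $f(X)$ is open and misses $\Sigma$. Given $a\in X$, choose a closed topological disk in $X$ with boundary curve $\Gamma$ and with interior $U$ containing $a$. Let $\Delta$ be an open spherical disk centered at $f(a)$ whose closure misses $f(\Gamma)$. For large $n$, the connected set $\Delta$ contains $g_n(a)$ and misses $g_n(\Gamma)$, which is the boundary of the open set $g_n(U)$. Hence $\Delta\subseteq g_n(U)$. Thus $\Delta$ misses $\Sigma_n$ for large $n$, and $f(a)\notin\Sigma$. Uniform convergence on the compact set $U\cup\Gamma$ also gives $\Delta\subseteq f(U\cup\Gamma)$, so $f(X)$ is open. In particular $\Sigma\neq\riem$, and $\Omega=\riem-\Sigma$ is a round domain.

Next we show that $f(X)$ is closed in $Z\cap\Omega$. Suppose that $f(y_k)\to w\in Z-f(X)$. The sequence $(y_k)$ is bounded by Proposition \ref{limit}, and it has no accumulation point in $X$. For each fixed $n$, the sequence $(g_n(y_k))_k$ therefore accumulates at some $w_n\in\Sigma_n$. Since
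$$\sigma(w_n,w)\leq\sup_k\sigma(g_n(y_k),f(y_k))\longrightarrow0\qquad\text{as }n\to\infty,$$
we have $w\in\Sigma$, that is, $w\notin\Omega$.

The set $Z\cap\Omega$ is either $\Omega$ or $\Omega-\{\infty\}$, so it is connected. Hence it equals $f(X)$.
\end{proof}

\section{The Sphere, Punctured Sphere, and Disk}

\begin{proof}[Proof of Theorem \ref{main}(i), (ii), and (iii)]
Let $X$ be bounded. By Propositions \ref{limit} and \ref{image}, $f$ is an $\eta$-quasisymmetric homeomorphism of $X$ onto a round domain $\Omega\subseteq\sphere$, where $\eta$ depends only on the data. It extends to the completions and maps $\partial X$ homeomorphically onto $\partial\Omega$. So $\Omega$ is the sphere if $X$ is complete, a punctured sphere if $\card(\partial X)=1$, and an open spherical disk if $\card(\partial X)\geq2$. This proves (i) and (ii).

In the remaining case, put $\alpha=\diam X/\diam\partial X$, and choose $a,b\in\partial X$ with $d(a,b)=\diam\partial X$. For every $c\in X$, inequality \eqref{qs} gives $\sigma(f(a),f(c))\leq\eta(\alpha)\diam\partial\Omega$. Hence
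$$\diam\Omega\leq2\eta(\alpha)\diam\partial\Omega.$$
After a rotation of the sphere, $\Omega=\{|z|<\rho\}$. If $\rho\geq1$, then $\diam\Omega=2$ and $\diam\partial\Omega=4\rho/(1+\rho^2)\leq4/\rho$. It follows that $\rho\leq\max\{1,4\eta(\alpha)\}$ in any case. On $\Omega$ we have
$$\frac{2|z-w|}{1+\rho^2}\leq\sigma(z,w)\leq2|z-w|.$$
Therefore $f/\rho$ is a $(1+\rho^2)\eta$-quasisymmetric homeomorphism of $X$ onto the Euclidean disk $\disk$. This proves (iii).
\end{proof}

\section{The Plane and Half-Plane}

\begin{proof}[Proof of Theorem \ref{main}(iv) and (v)]
Let $X$ be unbounded, and hence homeomorphic to the plane. By Propositions \ref{limit} and \ref{image}, $f$ is an $\eta$-quasisymmetric homeomorphism of $X$ onto $\comps\cap\Omega$ with the Euclidean metric, where $\Omega$ is a round domain and $\eta$ depends only on the data. Such a set is the plane, an open half-plane, a bounded disk, or the complement in $\comps$ of a point or of a closed disk. Since $f(X)$ is unbounded and simply connected, only the first two possibilities occur. As $f$ extends to a homeomorphism of the completions, $f(X)$ is the plane if $X$ is complete, and a half-plane otherwise.
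\end{proof}

Together with Proposition \ref{converse}, this completes the proof of Theorem \ref{main}.

\end{document}
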